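\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[left=3.7cm,right=3.7cm,top=3.7cm,bottom=4.2cm]{geometry}
\usepackage[french,english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cD{\mathcal D}
\def\fp{\mathfrak p}
\def\vac{\mathbf 1}
\def\wt{\operatorname{wt}}
\def\ad{\operatorname{ad}}

\title{Good Reduction and Rationality of Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A vertex operator algebra defined over a ring of $S$-integers can be reduced modulo primes. We show that if it is strongly finitely generated over that ring and infinitely many of its reductions are simple, then it has only finitely many conformal weights. We apply this to prove that a unitary vertex operator algebra with such a form is strongly rational, and we construct self-dual vertex rings showing that finite generation cannot be omitted.
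\end{abstract}

\begin{otherlanguage}{french}
\begin{abstract}
\noindent Une alg\`ebre d'op\'erateurs vertex d\'efinie sur un anneau de $S$-entiers peut \^etre r\'eduite modulo les id\'eaux premiers. On montre que si elle est fortement de type fini sur cet anneau et si une infinit\'e de ses r\'eductions sont simples, alors elle n'a qu'un nombre fini de poids conformes. On en d\'eduit qu'une alg\`ebre unitaire admettant une telle forme est fortement rationnelle, et on construit des anneaux vertex autoduaux montrant que l'hypoth\`ese de finitude est n\'ecessaire.
\end{abstract}
\end{otherlanguage}

\section{Introduction}

Self-dual integral forms have accompanied vertex operator algebras (VOAs) from the start. Borcherds \cite{Bor} constructed a form of each lattice vertex algebra, and it is self-dual when the lattice is unimodular, see \cite{DG}. The modular moonshine of Borcherds and Ryba \cite{BR} called for a self-dual form of the Moonshine VOA $V^\natural$, which was found by Carnahan \cite{Car}. In both cases the VOA was already known to be rational, and the form came afterwards.

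This paper goes in the opposite direction. Mader, Gannon and Pianzola \cite{MGP} have proposed base change as a tool for studying vertex algebras, and have used faithfully flat extensions to classify twisted forms. We use base change to the closed points of an arithmetic base, and find that the existence of a good form has strong consequences over $\C$.

Let $\cO$ be a ring of $S$-integers of a number field. Call an $\cO$-form of a VOA \emph{of finite type} if it is strongly finitely generated over $\cO$, and say that it has \emph{good reduction} at a prime $\fp$ if its reduction modulo $\fp$ is graded simple. Precise definitions are in Section~\ref{forms}. A self-dual form of finite type has good reduction at almost all primes.

\begin{thm}\label{main}
Let $V$ be a simple VOA of CFT type. Assume that $V$ has an $\cO$-form of finite type with good reduction at infinitely many primes.
\begin{enumerate}[label=\textup{\alph*)}]
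\item\label{ma} The class $[\omega]$ of the conformal vector in Zhu's algebra $A(V)$ is a root of a separable polynomial. In particular, the irreducible admissible $V$-modules have only finitely many conformal weights. If almost all primes are good, these weights are rational.
\item\label{mb} If $V$ is unitary, then $V$ is strongly rational.
\item\label{mc} If $V$ is strongly generated by vectors of weight one and vectors of even weight, then $V$ is $C_2$-cofinite.
\end{enumerate}
\end{thm}

Here \emph{strongly rational} means simple, self-contragredient, of CFT type, rational and $C_2$-cofinite. The hypotheses concern the vacuum module alone. For a unitary VOA with a form of finite type, it is even enough that $\fp$ should not divide the Gram determinant in weight $2p$, for infinitely many primes $\fp\mid p$ (Corollary~\ref{gram}).

The model for part \ref{ma} is Katz's theorem \cite{Katz} that a connection with nilpotent $p$-curvature for almost all $p$ has rational exponents. For us the role of the $p$-curvature is played by the vector $L(-2)^p\vac$. Its centrality in the Virasoro vertex algebra, and the corresponding $p$-centre of affine vertex algebras, appear in the work of Jiao, Li and Mu \cite{JLM}. Griffin \cite{Gr} has studied the resulting restricted Virasoro algebra and its Zhu algebra. We show that for large $p$ this vector is central in the reduction of \emph{every} form of finite type, so that it vanishes at the good primes. Generic freeness then turns infinitely many congruences in Zhu's algebra into one equation in characteristic $0$.

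Parts \ref{mb} and \ref{mc} combine this with two recent theorems on VOAs for which $[\omega]$ is algebraic, due to Dong, Ren, Xu and Zhu \cite{DRXZ} and to Dong, Gao, Ren and Zhu \cite{DGRZ}. These carry the analytic part of the argument, and are stated in Section~\ref{app}.

It is natural to expect that the hypotheses of Theorem~\ref{main} always imply strong rationality. We have not proved this. For non-unitary algebras that need generators of odd weight at least $3$, we do not even obtain $C_2$-cofiniteness. In Section~\ref{examples} we show that the finite type hypothesis cannot be dropped.

\section{Integral forms}\label{forms}

\subsection{Vertex rings}

We use the language of vertex rings \cite{Mason}, see also \cite[Sec.\ 2]{MGP}, and write $Y(v,z)=\sum_n v_nz^{-n-1}$. The maps $D_j(v)=v_{-j-1}\vac$ form the canonical Hasse--Schmidt derivation. We shall use the commutator formula and skew-symmetry:
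\begin{equation}\label{comm}
[u_m,v_n]=\sum_{j\ge0}\binom mj(u_jv)_{m+n-j},\qquad
u_nv=\sum_{j\ge0}(-1)^{n+j+1}D_j(v_{n+j}u).
\end{equation}
A vector $v$ is \emph{central} if $u_nv=0$ for all $u$ and all $n\ge0$. Its modes then commute with all modes, and each $D_j(v)$ is again central. An \emph{ideal} is a subgroup stable under all modes and all $D_j$.

For a conformal vector $\omega$ we put $L(n)=\omega_{n+1}$. For $v$ homogeneous we put $v[n]=v_{n+\wt v-1}$, and we extend this notation linearly. Thus $v[n]$ lowers weights by $n$.

\subsection{Forms of finite type}

Throughout, $K\subset\C$ is a number field, $\cO\subset K$ is a ring of $S$-integers for a finite set $S$, and $V=\bigoplus_{n\ge0}V_n$ is a complex VOA with $V_0=\C\vac$. By a prime we mean a maximal ideal $\fp$ of $\cO$, and $p$ denotes its residue characteristic.

\begin{de}
An \emph{$\cO$-form} of $V$ is a graded $\cO$-submodule and vertex subring $\cV\subset V$ such that $\omega\in\cV$, $\cV_0=\cO\vac$, each $\cV_n$ is finitely generated, and $\cV\otimes_\cO\C\to V$ is bijective. It is \emph{of finite type} if there are homogeneous $a^1,\dots,a^r\in\cV$ of positive weight such that $\cV$ is spanned over $\cO$ by the monomials
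\begin{equation}\label{mon}
a^{i_1}_{-n_1}\cdots a^{i_k}_{-n_k}\vac,\qquad k\ge0,\quad n_j\ge1 .
\end{equation}
It has \emph{good reduction} at $\fp$ if $\cV/\fp\cV$ has no nonzero graded ideal concentrated in positive weights.
\end{de}

For a form of finite type we fix generators $a^i$ as above, and an integer $h\ge2$ bounding their weights.

Suppose that $V$ has an invariant bilinear form with $(\vac,\vac)=1$. The adjoint of a mode of $a^i$ is an integral combination of modes of the vectors $L(1)^ja^i/j!$ with $j\le h$. Hence for $p>h$ the form is $\fp$-integral on $\cV$, and it induces a form on $\cV/\fp\cV$.

\begin{lem}\label{radical}
In this situation, let $p>h$. Every graded ideal $I$ of $\cV/\fp\cV$ concentrated in positive weights lies in the radical of the induced form. In particular, if that form is nondegenerate then $\cV$ has good reduction at $\fp$.
\end{lem}

\begin{proof}
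Pair $v\in I$ with a monomial \eqref{mon} and move the modes across. The result is $(\vac,v')$ for some $v'\in I$, and this vanishes.
\end{proof}

We call an $\cO$-form \emph{self-dual} if the invariant form identifies each $\cV_n$ with its $\cO$-dual.

\begin{ex}\label{E8}
Borcherds' $\Z$-form of the $E_8$ lattice VOA is self-dual, contains $\omega$, and is generated by its weight one part \cite{Bor,DG}. By \eqref{comm} the modes of weight one vectors span a Lie ring together with the identity, so the form is spanned by monomials in their negative modes. It is therefore of finite type.
\end{ex}

\section{Central elements in positive characteristic}

In this section $\cV$ is a form of finite type, $\fp$ is a prime with $p>h$, and $U=\cV/\fp\cV$. Note that $p$ is odd. We write $U_{\le h}$ for the sum of the weight spaces of weight at most $h$.

\begin{lem}\label{central}
Let $Z$ be a homogeneous operator of positive degree on $U$ which commutes with $a[n]$ for all $a\in U_{\le h}$ and $n\in\Z$. Then $Z\vac$ lies in a graded ideal concentrated in positive weights. Hence $Z\vac=0$ if $\cV$ has good reduction at $\fp$.
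\end{lem}

\begin{proof}
Since $U_{\le h}$ generates $U$, the iterate formula shows that $Z$ commutes with all modes. Put $v=Z\vac$. For $n\ge0$ we have $u_nv=Zu_n\vac=0$, so $v$ is central. The subspace $\sum_{j\ge0}(D_jv)_{-1}U$ contains $v$ and is concentrated in positive weights. It is stable under all modes because the $D_jv$ are central, and under all $D_i$ by the Leibniz rule.
\end{proof}

\subsection{The conformal vector}

\begin{prop}\label{vir}
The operator $L(-2)^p$ commutes with all modes of $U$. If $\cV$ has good reduction at $\fp$, then $L(-2)^p\vac\in\fp\cV$.
\end{prop}

\begin{proof}
For homogeneous $a$, the commutator formula and the identity $(L(-1)a)_k=-ka_{k-1}$ give
\[
[L(m),a[n]]=\big(m(\wt a-1)-n\big)\,a[m+n]+\sum_{i\ge1}\binom{m+1}{i+1}(L(i)a)[m+n].
\]
For $m=-2$ this says that, for every $a\in U_{\le h}$,
\[
[L(-2),a[n]]=\big((M-n)a\big)[n-2],\qquad
M=2-2L(0)+\sum_{i\ge1}(-1)^{i+1}L(i).
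\]
The operator $M$ preserves $U_{\le h}$ and does not depend on $n$. In characteristic $p$ we have $\ad(X^p)=(\ad X)^p$. Since $n-2i$ runs through $\mathbb F_p$ for $0\le i<p$, we obtain
\[
[L(-2)^p,a[n]]=\Big(\prod_{i=0}^{p-1}(M-n+2i)\,a\Big)[n-2p]=\big((M^p-M)a\big)[n-2p].
\]
Now $M$ acts on $U_w$ as the scalar $2-2w$ modulo lower weights. Therefore $\prod_{w=0}^h(M-2+2w)=0$ on $U_{\le h}$. The roots of this polynomial are distinct elements of $\mathbb F_p$, because $p>h$. So $M^p=M$ on $U_{\le h}$, and the commutator vanishes. Both assertions now follow from Lemma~\ref{central} and its proof.
\end{proof}

\subsection{Vectors of weight one}

Let $R(\cV)$ be the quotient of $\cV$ by the span of all $u_{-n}v$ with $n\ge2$. It is a graded commutative $\cO$-algebra under the $(-1)$-st product, generated by the classes of the $a^i$. Its formation commutes with base change. In particular $R(\cV)\otimes_\cO\C$ is Zhu's Poisson algebra $R(V)=V/C_2(V)$. We write $\bar v$ for the class of $v$.

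\begin{prop}\label{current}
If $\cV$ has good reduction at $\fp$, then $\bar J$ is nilpotent in $R(U)$ for every $J\in U_1$.
\end{prop}

\begin{proof}
For $a\in U_{\le h}$ the commutator formula reads
\[
[J_m,a[n]]=(N_ma)[m+n],\qquad N_m=\sum_{j=0}^h\binom mj J_j .
\]
The vector $J_1J$ is a multiple of $\vac$, so skew-symmetry gives $2J_0J=0$, whence $J_0J=0$. It follows that the $J_j$ with $j\ge0$ commute with each other. For $j\ge1$ we have $J_j^p=0$ on $U_{\le h}$, by weight. Thus on $U_{\le h}$ we have $N_{-1}^p=J_0^p$. We also have $N_m=J_0$ whenever $p\mid m$, since $h<p$.

The set $U_{\le h}$ is finite, so there are integers $t>s\ge1$ with $J_0^{p^t}=J_0^{p^s}$ on $U_{\le h}$. Put
\[
Z=(J_{-1})^{p^t}-(J_{-p^{t-s}})^{p^s}.
\]
Then $[Z,a[n]]=\big((J_0^{p^t}-J_0^{p^s})a\big)[n-p^t]=0$, and Lemma~\ref{central} gives $Z\vac=0$. The class of $Z\vac$ in $R(U)$ is $\bar J^{\,p^t}$.
\end{proof}

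\begin{cor}\label{currentzero}
If $\cV$ has good reduction at infinitely many primes, then the image of $V_1$ in $R(V)$ consists of nilpotent elements.
\end{cor}

\begin{proof}
It is enough to treat $J\in\cV_1$. If $\bar J$ is not nilpotent, the Nullstellensatz gives an $\cO$-algebra homomorphism $\xi$ from $R(\cV)$ to a number field with $\xi(\bar J)\ne0$. At almost all primes of that field the numbers $\xi(\bar a^i)$ are integral and $\xi(\bar J)$ is a unit. So $\bar J$ is not nilpotent in $R(\cV/\fp\cV)$ for almost all $\fp$. This contradicts Proposition~\ref{current}.
\end{proof}

\section{Return to characteristic zero}

\subsection{An integral form of Zhu's algebra}

Recall from \cite{Zhu} that $A(V)=V/O(V)$ is an associative algebra in which $x=[\omega]$ is central. For homogeneous $u$ and $v$ we have
\begin{gather}
[u][v]=\sum_{j\ge0}\binom{\wt u}{j}[u_{j-1}v],\qquad
[u][v]-[v][u]=\sum_{j\ge0}\binom{\wt u-1}{j}[u_jv],\label{zhu1}\\
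\sum_{j\ge0}\binom{\wt u}{j}[u_{j-n}v]=0\quad(n\ge2),\qquad [L(-1)v]=-(\wt v)[v].\label{zhu2}
\end{gather}

Let $\cV$ be a form of finite type. Let $A$ be the image of $\cV$ in $A(V)$, and $A_n$ the image of $\cV_{\le n}$. All coefficients above are integers. By \eqref{zhu1}, $A$ is a filtered $\cO$-algebra with $A_0=\cO\cdot1$, and $\operatorname{gr}A$ is commutative. By \eqref{zhu2}, a monomial \eqref{mon} with $n_1\ge2$ has zero image in $\operatorname{gr}A$. By induction on the length of monomials, $\operatorname{gr}A$ is generated over $\cO$ by the classes of $a^1,\dots,a^r$.

\begin{lem}\label{congruence}
Let $p$ be odd and suppose that $L(-2)^p\vac\in\fp\cV$. Then $x^p-x\in\fp A$.
\end{lem}

\begin{proof}
Taking $u=\omega$ in \eqref{zhu1} and using \eqref{zhu2}, we get
\[
x[v]=[L(-2)v]+2[L(-1)v]+[L(0)v]=[L(-2)v]-(\wt v)[v].
\]
Hence $[L(-2)^p\vac]=x(x+2)\cdots(x+2p-2)$. This polynomial is congruent to $x^p-x$ modulo $p$.
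\end{proof}

\subsection{Generic freeness}

Lemma~\ref{congruence} alone does not make $x$ algebraic, since $A$ might contain all the divided expressions $(x^p-x)/p$. Finite generation is what excludes this. We use Grothendieck's generic freeness lemma \cite[Theo.\ 14.4]{Eis}: if $C$ is a noetherian domain and $G$ is a finitely generated commutative $C$-algebra, then $G_f$ is a free $C_f$-module for some nonzero $f\in C$.

\begin{lem}\label{split}
Let $B=\cO[x]\subset A$. Put $C=B$ if $x$ is transcendental over $K$, and $C=\cO$ otherwise. There is a nonzero $f\in C$ such that $B_f$ is a direct summand of the $C_f$-module $A_f$. In particular $\fp A_f\cap B_f=\fp B_f$ for all $\fp$.
\end{lem}

\begin{proof}
Since $x$ is central, the subspaces $F_n=BA_n$ form an algebra filtration of $A$, with $F_0=B$. Its associated graded ring $G$ is commutative, and is generated over $B$ by the classes of the $a^i$. In both cases $C$ is a noetherian domain and $G$ is a finitely generated $C$-algebra. Choose $f$ such that $G_f$ is free over $C_f$. Each $(F_n/F_{n-1})_f$ is a direct summand of $G_f$, hence projective. So every inclusion $(F_{n-1})_f\subset(F_n)_f$ splits, and so does $B_f\subset A_f$.
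\end{proof}

\begin{thm}\label{algebraic}
Let $\cV$ be a form of finite type, and let $\Sigma$ be the set of primes with $L(-2)^p\vac\in\fp\cV$.
\begin{enumerate}[label=\textup{\alph*)}]
\item If $\Sigma$ is infinite, then $[\omega]$ is a root of a separable polynomial $\mu\in K[t]$.
\item If $\Sigma$ contains almost all primes, then $\mu$ can be chosen with rational roots.
\end{enumerate}
\end{thm}

\begin{proof}
Take $f$ as in Lemma~\ref{split}. By Lemma~\ref{congruence},
\begin{equation}\label{inB}
x^p-x\in\fp B_f\qquad\text{for all $\fp\in\Sigma$ with $p$ odd.}
\end{equation}
Suppose that $x$ is transcendental. For almost all $\fp$ the polynomial $f$ is nonzero modulo $\fp$. Then $B_f/\fp B_f$ is a subring of the rational function field $(\cO/\fp)(x)$, in which $x^p-x\ne0$. This contradicts \eqref{inB}.

So $x$ is algebraic. Let $\mu\in K[t]$ be its monic minimal polynomial. Replacing $f\in\cO$ by a multiple, we may assume that $\mu\in\cO_f[t]$, so that $B_f=\cO_f[t]/(\mu)$. By \eqref{inB}, the reduction of $\mu$ divides $t^p-t$ for almost all $\fp\in\Sigma$. Thus $\mu$ has nonzero discriminant, which proves a).

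Under the hypothesis of b), let $\alpha$ be a root of $\mu$. Then $\alpha^p\equiv\alpha$ modulo almost every prime of $\Q(\alpha)$, where $p$ is the rational prime below it. At almost every prime the residue field is generated by $\alpha$. So almost all rational primes split completely in $\Q(\alpha)$, and Chebotarev's theorem gives $\alpha\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \ref{ma}]
By Proposition~\ref{vir}, the set $\Sigma$ contains every prime of good reduction with $p>h$. Apply Theorem~\ref{algebraic}, and recall that $[\omega]$ acts as $L(0)$ on the top level of an admissible module.
\end{proof}

\section{Applications to rationality}\label{app}

\subsection{Unitary vertex operator algebras}

\begin{thm}[{\cite[Theo.\ 1]{DRXZ}}]\label{drxz}
For a simple unitary VOA $V$ the following are equivalent: $V$ is rational; $V$ is $C_2$-cofinite; $[\omega]$ is algebraic in $A(V)$.
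\end{thm}

\begin{proof}[Proof of Theorem \ref{main} \ref{mb}]
A unitary VOA is self-contragredient. By part \ref{ma} and Theorem~\ref{drxz}, $V$ is rational and $C_2$-cofinite.
\end{proof}

The argument also locates the bad reduction of a non-rational theory.

\begin{cor}\label{gram}
Let $V$ be a simple unitary VOA which is not rational, and let $\cV$ be any form of finite type. Then for almost all $\fp$, the vector $L(-2)^p\vac$ is a nonzero null vector of $\cV/\fp\cV$. In particular $\fp$ divides the Gram determinant of $\cV_{2p}$.
\end{cor}

\begin{proof}
By Theorems~\ref{algebraic} and~\ref{drxz}, the set $\Sigma$ is finite. So the vector is nonzero for almost all $\fp$. For $p>h$ it lies in the radical, by Proposition~\ref{vir} and Lemmas~\ref{central} and~\ref{radical}.
\end{proof}

\subsection{Vertex operator algebras without a unitary structure}

We regard an algebra homomorphism $\xi\colon R(V)\to\C$ as a linear form on $V$.

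\begin{thm}[{\cite[Theo.\ 1]{DGRZ}}]\label{dgrz}
Let $V$ be a simple, strongly finitely generated VOA of CFT type such that $[\omega]$ is algebraic in $A(V)$. Then for every homomorphism $\xi\colon R(V)\to\C$ there is a $b\in V$ with $\xi(L(0)a)=\xi(b_0a)$ for all $a\in V$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} \ref{mc}]
Let $R_{\rm red}$ be the quotient of $R(V)$ by its nilradical. In characteristic $0$ every derivation preserves the nilradical, so the bracket $\{\bar b,\bar a\}=\overline{b_0a}$ descends to $R_{\rm red}$. By Corollary~\ref{currentzero} and the hypothesis on the generators, $R_{\rm red}$ is concentrated in even weights. The bracket has degree $-1$, and therefore vanishes on $R_{\rm red}$.

By part \ref{ma}, Theorem~\ref{dgrz} applies. It gives $\xi(L(0)a)=0$ for all $\xi$ and all $a$. Thus every homogeneous element of positive weight in $R(V)$ is nilpotent. Since $R(V)$ is finitely generated, it is finite dimensional.
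\end{proof}

\section{Self-dual forms that are not of finite type}\label{examples}

\subsection{A unitary example}

The form in Example~\ref{E8} is graded by the $E_8$ lattice. Its part of degree zero is a self-dual $\Z$-form of the Heisenberg VOA of rank $8$. This VOA is unitary and strongly finitely generated over $\C$, but it is not rational. So finite generation must be required of the form itself. It also follows from Corollary~\ref{gram} that no self-dual form of this VOA is of finite type.

\subsection{Vertex rings of words}

Without unitarity, self-dual forms can be much larger. The following construction is modelled on quasi-shuffle algebras \cite{Hof} and on the Euler characteristic measure underlying the Delannoy category \cite{HSS}.

\begin{prop}\label{words}
Let $W\ne\Z\vac$ be a self-dual $\Z$-form of a VOA of CFT type, with central charge $c$ and graded dimension $\chi(q)=\sum_n(\operatorname{rank}W_n)q^n$. Then there is a self-dual $\Z$-form $\cD(W)$ of a VOA of CFT type with central charge $-c$ and graded dimension $1/(2-\chi(q))$. This VOA is not strongly finitely generated.
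\end{prop}

\begin{proof}
Let $T=\bigoplus_{k\ge0}W^{\otimes k}$, and write its pure tensors as words. For words $u$ and $v$, define $Y(u,z)v$ as a sum over all ways of interleaving them in which a letter of $u$ may share its place with a letter of $v$. A shared place with letters $a$ from $u$ and $b$ from $v$ receives $Y(a,z)b$. A letter $a$ of $u$ standing alone becomes $Y(a,z)\vac$, and a letter of $v$ standing alone is unchanged.

This makes $T$ a vertex ring whose vacuum is the empty word. To see this, let $e$ be the vacuum of the product vertex ring $\Z\times W$, and identify $W$ with $0\times W$. Send a word to the sum of all its order-preserving placements in $(\Z\times W)^{\otimes N}$, with $e$ in the remaining places. This map respects all products, and it is injective on words of length at most $N$.

Let $I\subset T$ be spanned by the elements $u\vac v+uv$, where $\vac$ is the vacuum of $W$ used as a letter. Consider a product, on either side, of $u\vac v$ with a word $w$. Its terms arise from those of the corresponding product of $uv$ with $w$ by inserting $\vac$ between the letters of $u$ and those of $v$. If $m$ letters of $w$ lie strictly between them, then $\vac$ can share a place in $m$ ways, each reproducing the term. It can stand alone in $m+1$ ways, each giving the negative of the term modulo $I$. Hence $I$ is an ideal.

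Put $\cD(W)=T/I$. Deleting each letter $\vac$ with a sign identifies it with $\bigoplus_kW_+^{\otimes k}$, where $W_+=\bigoplus_{n>0}W_n$. This gives the graded dimension. The modes $\omega_n$, $n\ge0$, of the one-letter word $\omega$ act on words as the sum of their actions on the letters. In particular $\omega_3\omega$ is $c/2$ times the letter $\vac$, that is, $-c/2$ times the empty word. So $\omega$ is a conformal vector of central charge $-c$.

Since $L(1)W_1=0$, the operator $L(1)$ preserves $W_+$ and kills $\cD(W)_1$. Thus $\cD(W)\otimes\C$ has a normalized invariant form \cite{Li}. The series $(e^{zL(-1)}u,v)$ is the vacuum coefficient of $Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})v$. For words in $W_+$, only the interleaving in which every place is shared contributes to it. Setting $z=0$, we find that words of different lengths are orthogonal and that
\[
(a_1\cdots a_k,\;b_1\cdots b_k)=(-1)^k\prod_{i=1}^k(a_i,b_i).
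\]
So $\cD(W)$ is self-dual.

Finally, $W$ has infinite rank, so the series $1/(2-\chi(q))$ has radius of convergence less than $1$. For a strongly finitely generated VOA the radius is at least $1$, as one sees by counting ordered monomials \eqref{mon}.
\end{proof}

\begin{rem}
Take for $W$ Carnahan's form of $V^\natural$ \cite{Car}. Then $\cD(\cD(W))$ is a self-dual $\Z$-form of a simple VOA with central charge $24$ and zero weight one space, and this VOA is not $C_2$-cofinite. Thus a self-dual integral form alone cannot replace the rationality hypotheses in the uniqueness theorem for $V^\natural$ of Dong, Jiang, Jing and Ren \cite{DJJR}.
\end{rem}

\end{document}
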